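# Attention Capture with Competing Designers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several designers each control part of what a decision maker (DM) wants to know, and compete for her attention without intertemporal commitment. Full information transmission was known to be possible when their signals are substitutes. We solve the game for arbitrary finite signals and arbitrary decision problems, treating attention as divisible. Some equilibrium always transmits all valuable information. The least attention a designer can receive is the *intrinsic value* of its signal: the lowest value to which disclosures by its rivals can reduce it. Optimal stopping values of these quantities determine the Pareto frontier of equilibrium payoffs. The DM can gain from competition exactly when intrinsic values sum to less than the value of all information. With $n$ perfectly complementary signals, her best share of that value is $1-(1-1/n)^{n-1}$.

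## 1 Introduction

No platform knows everything. An investor reads about a firm in one place and about its market in another, and each report changes what the other is worth. Both outlets are paid for her time, and neither can promise what it will show her next.

Koh and Sanguanmoo (2022) characterize how much attention a single designer can capture with information. Their designer extracts the DM's entire surplus and needs no intertemporal commitment to do so. With several designers, this power threatens the market itself. Suppose that two designers each control a fair coin and the DM must guess whether the coins match. Once she has seen one coin, the other designer is a monopolist and leaves her nothing. It seems that she should never start listening.

Knoepfle (2020) introduced the game with many designers. He showed that informational externalities can stop transmission altogether, and constructed a fully informative equilibrium when signals are substitutes. What does competition for attention deliver in general?

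We determine, with no restriction on correlation or on the decision problem, (i) whether all information can be transmitted; (ii) the least attention each designer can receive; (iii) the Pareto frontier of equilibrium payoffs; and (iv) when the DM can gain from competition.

### 1.1 Outline of contribution

**Hold-up can always be overcome.** Every environment has a subgame perfect equilibrium in which the DM learns everything that matters for her decision (Theorem 1). This holds although every piece of information costs her a strictly positive amount of attention, and however briefly the designers can commit.

**Market power and the equilibrium frontier.** A designer's lowest equilibrium payoff is the intrinsic value of its signal. This can lie strictly below all of its marginal contributions, because a partial disclosure by a rival can do more damage than a complete one. Along any order of disclosure, a designer can choose the best moment to insist on its current intrinsic value. The values of these stopping problems are the only constraints on the frontier (Theorem 2). The key inequality is that they never sum to more than the information is worth (Lemma 1).

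**When competition helps.** If intrinsic values exhaust the value of information, equilibrium payoffs are unique and the DM gets no surplus. In every other environment, some equilibrium gives her positive surplus (Theorem 3). For $n$ coins we compute her best payoff exactly (Theorem 4). It is half the value of information with two designers, and rises to $1-1/e$ as the number of indispensable designers grows.

### 1.2 Related literature

**Dynamic information design.** The single-designer problem is studied by Knoepfle (2020), Koh and Sanguanmoo (2022), Hébert and Zhong (2022), and Koh, Sanguanmoo and Zhong (2024). The closest work is Knoepfle's analysis of competition. Under his substitutes condition, all-or-nothing disclosure gives each designer its residual value, in the spirit of the marginal contribution equilibria of Bergemann and Välimäki (2006). We borrow his timing and his use of all-or-nothing experiments to charge in attention. Section 2 explains how our game differs from his. Substitutes and complements among signals are studied by Börgers, Hernando-Veciana and Krähmer (2013) and Chen and Waggoner (2016).

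**Gradualism.** The idea that small steps mitigate hold-up appears in contribution games (Marx and Matthews, 2000), in the sale of information by one seller (Hörner and Skrzypacz, 2016), and in the exchange of secrets (Luby, Micali and Rackoff, 1983; Dziuda and Gradwohl, 2015). We give a necessary and sufficient condition for it to benefit a buyer who faces many sellers. Our disclosure protocols are many-player versions of the bi-martingales of Aumann and Hart (1986), and we use player-specific punishments as in Abreu (1988). Intrinsic value extends the intrinsic information of Maurer and Wolf (1999) to general decision problems. The constant in Theorem 4 is that of Hill and Krengel (1992), and its proof sums odds as in Bruss (2000).

**Outline.** Section 2 gives the model. Section 3 characterizes equilibrium payoffs. Section 4 studies the DM's gains from competition, and Section 5 concludes. Proofs are in the Appendix.

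## 2 Model

There is a set $N$ of $n\ge2$ designers. Designer $i$ controls a signal $x_i$ in a finite set $X_i$. The profile $x\in X=\prod_iX_i$ is drawn from an arbitrary common prior $\mu_0$. Nobody observes it directly.

**Value of information.** Acting at belief $\mu$ gives the DM expected utility $U(\mu)$, where $U:\Delta(X)\to\mathbb R$ is continuous and convex. The leading case is $U(\mu)=\max_a\sum_x\mu(x)u(a,x)$. The value of learning all signals is
$$\phi(\mu):=\sum_x\mu(x)U(\delta_x)-U(\mu).$$
Let $\mu^S$ be the random posterior after observing $x_S$. Then $\phi_S(\mu):=\mathbb E\,\phi(\mu^{N\setminus S})$ is the value of the signals in $S$ to someone who has seen all the others. We abbreviate $\phi_{N\setminus\{i\}}$ to $\phi_{-i}$, and $\phi_{N\setminus\{i,k\}}$ to $\phi_{-ik}$. Designer $i$'s *stand-alone value* and *residual value* are
$$g_i:=\phi-\phi_{-i},\qquad r_i:=\phi_{\{i\}}.$$

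**Timing.** In each round $t=1,2,\dots$, the designers simultaneously post *episodes*. An episode of designer $i$ consists of a duration $d\in(0,\bar d]$ and an experiment $\pi(m\mid x_i)$ with finitely many messages. The bound $\bar d>0$ is fixed and arbitrary. The DM either stops and acts, or takes one episode. In the latter case she spends time $d$, the message is publicly observed, and the next round begins.

**Payoffs.** Each designer receives the total time spent on its episodes. The DM receives $U$ at her final belief $\mu_\tau$, less the total time spent. Never stopping gives her $-\infty$. Write $V=(V_i)_i$ for the designers' expected payoffs and $|V|=\sum_iV_i$. The DM's *surplus* over acting at once is
$$s=\phi(\mu_0)-\mathbb E\,\phi(\mu_\tau)-|V|.\tag{1}$$

**Definition 1 (Equilibrium).** An *equilibrium* is a pure-strategy subgame perfect equilibrium with *no stalling*: after any history, if one designer switches to any strategy whose durations are bounded away from zero, the DM still stops almost surely. It is *efficient* if $\phi(\mu_\tau)=0$ almost surely.

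**Discussion of model.**

- *Commitment.* A designer commits only to its current episode. No result depends on $\bar d$.
- *Divisible attention.* In Knoepfle's game every episode has the same length. Here designers choose the length, as a platform chooses the length of an advertisement. Durations are strictly positive, so the hold-up problem remains. Our constructions use divisibility, and we do not claim exact equilibria for a fixed period length.
- *No stalling.* This excludes a threat by the DM to sit through a rival's empty episodes forever. Knoepfle excludes free waiting for a similar reason. The requirement is used for our lower bounds, and it makes our existence results stronger.
- *Linear value of attention.* Like Knoepfle, and unlike Koh and Sanguanmoo, we take the designers' payoffs to be linear in time.

## 3 The structure of competition

We first describe the order in which information can be released.

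**Definition 2 (Protocol).** A *protocol* from $\mu$ is a finite tree. Each non-terminal node $h$ specifies a designer, called the mover, and one of its experiments. The children of $h$ are the messages of positive probability. The belief at $h$ is $\mu_h$, and the belief at the root is $\mu$. A protocol is *complete* if $\phi=0$ at every leaf.

**Definition 3 (Intrinsic value).** The *intrinsic value* of designer $i$ is
$$w_i(\mu):=\inf\big\{\mathbb E\,g_i(\mu_{\rm leaf}):\ \text{protocols from $\mu$ in which $i$ never moves}\big\}.$$

With two designers the infimum is over single experiments of the rival. If, in addition, $U$ is the negative entropy of a state $\theta$, then $w_i$ is the intrinsic information $I(\theta;x_i\downarrow x_j)$ of Maurer and Wolf.

**Example 1.** Two designers each inspect one part of a project. The profiles $(1,1),(1,0),(0,1)$ have probabilities $\frac12,\frac14,\frac14$. Investing pays $2$ at $(1,1)$ and $-2$ otherwise, and not investing pays $0$. Then $\phi=1$ and $g_i=r_i=\frac12$.

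Let designer 2 send a favorable message with probability $\frac12$ when $x_2=1$, and never when $x_2=0$. Without that message, $x_1$ is worthless. The expected value of $x_1$ falls to $\frac14$. Hence $w_1\le\frac14$, below both marginal contributions. $\diamondsuit$

**Definition 4 (Hold-up value).** Given a protocol, set $H_i(h)=w_i(\mu_h)$ at leaves. At other nodes set
$$H_i(h)=\max\big\{w_i(\mu_h),\ \mathbb E[H_i(h')\mid h]\big\},$$
where $h'$ is the child of $h$. The protocol's *hold-up vector* is $H=(H_i(\text{root}))_i$.

Thus $H_i$ is the largest expected intrinsic value that $i$ can obtain by choosing when to interrupt the protocol. Different designers choose different moments, so their claims might be incompatible. The next lemma says that they never are.

**Lemma 1 (Affordability).** *At every node of every protocol, $\sum_{i\in S}H_i(h)\le\phi_S(\mu_h)$ for all $S\subseteq N$. In particular, $|H(h)|\le\phi(\mu_h)$.*

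**Theorem 1 (Full transmission).** *For every prior and every decision problem, an efficient equilibrium exists.*

Let $\mathcal H$ be the closure of the set of hold-up vectors of complete protocols from $\mu_0$. Define the compact set
$$\mathcal F:=\big\{V:\ V\ge H\text{ for some }H\in\mathcal H,\ \ |V|\le\phi(\mu_0)\big\}.$$

**Theorem 2 (Equilibrium payoffs).**

1. **Efficient equilibria.** *The closure of the set of attention vectors of efficient equilibria is $\mathcal F$.*
2. **Pareto frontier.** *For every equilibrium, with payoffs $(V,s)$, there is $V^*\in\mathcal F$ with $V^*\ge V$ and $\phi(\mu_0)-|V^*|\ge s$.*
3. **Market power.** *The infimum of designer $i$'s payoff over all equilibria is $w_i(\mu_0)$.*

Suppose that signals are substitutes, in the sense that rivals' disclosures can only lower the expected stand-alone value of a signal. Then $w_i=r_i$, and Lemma 1 gives $H_i=r_i$ for every protocol. The order of disclosure is irrelevant, and the least element of $\mathcal F$ is Knoepfle's vector of residual values. In general the order matters.

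**Proof sketch of Theorems 1 and 2.** A designer can keep offering its signal for slightly less than its current stand-alone value. The DM cannot stop while this offer stands, and rivals can only reduce its worth by disclosing. This guarantees $w_i$ after every history, and hence $H_i$ at the start.

Conversely, Lemma 1 lets us pay every designer its hold-up value while keeping the DM willing to continue. Two difficulties remain. First, some disclosures would have to be free. We pay for them with a small chance of switching to a protocol that leaves the DM a surplus. Lemma 2 below shows that such a protocol exists wherever it is needed.

Second, a designer may deviate to an offer that tempts the DM. If she declines, its rivals carry out the disclosures that minimize the value of its signal. They collect approximately $\phi_{-i}$ at most, which leaves her about $g_i-w_i$ or more. An offer that beats this leaves the deviator at most about $w_i$.

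## 4 Gains from competition

Intrinsic values always satisfy $|w(\mu)|\le\phi(\mu)$. Call $\mu$ *rigid* if equality holds. Equivalently, stand-alone values add up exactly to $\phi$ and no disclosure by rivals lowers any of them in expectation (Lemma 4).

**Lemma 2 (Gradualism).** *If $\mu$ is not rigid, some complete protocol from $\mu$ has $|H|<\phi(\mu)$.*

**Theorem 3 (Dichotomy).** *The supremum of the DM's equilibrium surplus is $\phi(\mu_0)-\min_{H\in\mathcal H}|H|$. Moreover:*

1. *If $\mu_0$ is rigid, every equilibrium is efficient and has $V=g(\mu_0)$ and $s=0$.*
2. *Otherwise, some efficient equilibrium has $s>0$, and another has $s=0$.*

In particular, the DM can gain whenever $\sum_ig_i(\mu_0)\ne\phi(\mu_0)$, whichever side is larger. She can also gain in Example 1, where the two sides are equal. Competition never guarantees her a gain, even if all designers hold the same signal.

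**Perfect complements.** Let $x_1,\dots,x_n$ be independent fair signs. The DM guesses their product, and earns $1$ if right and $-1$ if wrong. Then $\phi(\mu_0)=1$, and any $n-1$ signals are worthless.

If only all-or-nothing episodes are used, the DM never takes one. The last designer to reveal would have intrinsic value $1$, so the time spent on the others would be wasted. Gradual disclosure changes this.

**Theorem 4 (Perfect complements).** *In this environment, the supremum of the DM's equilibrium surplus is*
$$1-\Big(1-\frac1n\Big)^{n-1}.$$

To approach this value, the designers take turns raising the accuracy of what she knows about their coins. At a common accuracy $a\in[0,1]$, each designer's intrinsic value is $(1-a)a^{n-1}$. Early on, its coin is nearly useless. Late on, little of it is left to sell. Its power peaks at $a=1-1/n$, and that peak is all it needs to be paid.

## 5 Summary

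Intrinsic value measures a designer's market power under any correlation of signals. The associated hold-up values are always jointly affordable. Full transmission is therefore always an equilibrium outcome, and the hold-up values trace out the Pareto frontier. The zero-surplus conclusion for a monopolist extends to all equilibria with competition only at rigid priors.

## References

Abreu, D. (1988). On the theory of infinitely repeated games with discounting. *Econometrica* 56.

Aumann, R. and S. Hart (1986). Bi-convexity and bi-martingales. *Israel Journal of Mathematics* 54.

Bergemann, D. and J. Välimäki (2006). Dynamic price competition. *Journal of Economic Theory* 127.

Börgers, T., A. Hernando-Veciana and D. Krähmer (2013). When are signals complements or substitutes? *Journal of Economic Theory* 148.

Bruss, F. T. (2000). Sum the odds to one and stop. *Annals of Probability* 28.

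Chen, Y. and B. Waggoner (2016). Informational substitutes. *FOCS*; arXiv:1703.08636.

Dziuda, W. and R. Gradwohl (2015). Achieving cooperation under privacy concerns. *AEJ: Microeconomics* 7.

Hébert, B. and W. Zhong (2022). Engagement maximization. Working paper.

Hill, T. and U. Krengel (1992). A prophet inequality related to the secretary problem. *Contemporary Mathematics* 125.

Hörner, J. and A. Skrzypacz (2016). Selling information. *Journal of Political Economy* 124.

Knoepfle, J. (2020). Dynamic competition for attention. CRC TR 224 Discussion Paper 219; revised as arXiv:2409.18595.

Koh, A. and S. Sanguanmoo (2022). Attention capture. arXiv:2209.05570.

Koh, A., S. Sanguanmoo and W. Zhong (2024). Persuasion and optimal stopping. arXiv:2406.12278.

Luby, M., S. Micali and C. Rackoff (1983). How to simultaneously exchange a secret bit by flipping a symmetrically-biased coin. *FOCS*.

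Marx, L. and S. Matthews (2000). Dynamic voluntary contribution to a public project. *Review of Economic Studies* 67.

Maurer, U. and S. Wolf (1999). Unconditionally secure key agreement and the intrinsic conditional information. *IEEE Transactions on Information Theory* 45.

---

# Appendix

**Outline of Appendix.** Appendix A proves Lemmas 1 and 2. Appendix B derives the constraints that every equilibrium satisfies. Appendix C constructs equilibria. Appendix D proves the four theorems.

Throughout, "$i$ reveals" means that $i$ discloses $x_i$ fully. Any protocol can be completed by letting everyone reveal in turn. We write $e_i$ for a unit vector and $\mathbf 1$ for the vector of ones, and we use the $\ell^1$ norm. Fix $B>0$ with $\phi\le B$.

## Appendix A: Affordability and gradualism

### A.1 Preliminaries

**Lemma 3.** *Let $\nu$ be the random posterior from an experiment of designer $i$ at $\mu$.*

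*(a) $\mathbb E\phi_S(\nu)\le\phi_S(\mu)$, with equality if $i\notin S$. Consequently*
$$g_i(\mu)-\mathbb Eg_i(\nu)=\mathbb EU(\nu)-U(\mu)\ge0.\tag{2}$$

*(b) $\mathbb Ew_k(\nu)\ge w_k(\mu)$ for $k\neq i$.*

*(c) $0\le w_k\le\phi_S-\phi_{S\setminus\{k\}}$ whenever $k\in S$. Hence $w_k\le\min\{g_k,r_k\}$ and $\sum_{k\in S}w_k\le\phi_S$.*

*Proof.* (a) Extend $\phi$ to $\mathbb R_+^X$ by homogeneity of degree one. The extension is continuous and concave, and
$$\phi_S(\mu)=\sum_z\phi\big(\mu\cdot1\{x_{N\setminus S}=z\}\big).$$
So $\phi_S$ is continuous and concave. If $i\notin S$, message $m$ multiplies the argument of the $z$-th term by the scalar $\pi(m\mid z_i)$. These scalars sum to one, which gives equality. For (2), use $g_i=\phi-\phi_{-i}$ and the linearity of $U+\phi$.

(b) Follow the experiment, at each posterior, with a protocol that nearly attains $w_k$.

(c) Nonnegativity holds since $g_k\ge0$. If the designers outside $S$ reveal, the expectation of $g_k$ becomes $\phi_S-\phi_{S\setminus\{k\}}$. The last inequality follows by telescoping. $\square$

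By (b) and $H\ge w$, every protocol satisfies
$$H_k(h)=\mathbb E[H_k(h')\mid h]\quad\text{whenever $k$ is not the mover at $h$.}\tag{3}$$

**Lemma 4.** *Let $\mu$ be rigid and $i\in N$. Then $w_i(\mu)=g_i(\mu)$, every realization of $\mu^{\{i\}}$ is rigid, and $\mathbb Ew_k(\mu^{\{i\}})=w_k(\mu)$ for $k\ne i$.*

*Proof.* By Lemma 3,
$$\phi(\mu)=|w(\mu)|\le g_i(\mu)+\mathbb E\sum_{k\ne i}w_k(\mu^{\{i\}})\le g_i(\mu)+\mathbb E\phi(\mu^{\{i\}})=\phi(\mu).$$
So every inequality used is an equality. $\square$

### A.2 Proof of Lemma 1

We use backward induction, for all $S$ at once. At leaves the claim is Lemma 3(c). Let $j$ be the mover at $h$.

If $H_i(h)=\mathbb E[H_i(h')\mid h]$ for all $i\in S$, then
$$\sum_{i\in S}H_i(h)\le\mathbb E[\phi_S(\mu_{h'})\mid h]\le\phi_S(\mu_h).$$
By (3), this covers every $S$ that omits $j$. In the remaining case, $j\in S$ and
$$H_j(h)=w_j(\mu_h)\le\phi_S(\mu_h)-\phi_{S\setminus\{j\}}(\mu_h).$$
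Add the inequality for $S\setminus\{j\}$. $\square$

### A.3 Proof of Lemma 2

Call $\nu$ *tight* if $|H|=\phi(\nu)$ for every complete protocol from $\nu$. Call $j$ *flexible* at $\nu$ if $H_j>w_j(\nu)$ for some complete protocol from $\nu$. By Lemma 1, it suffices to show that a tight belief $\mu$ is rigid.

Let $J$ be the set of designers flexible at $\mu$. Let $\mathcal M$ be the set of tight beliefs at which every member of $J$ is flexible. Thus $\mu\in\mathcal M$.

**Step 1: If $\nu\in\mathcal M$ and $j\in J$, every experiment of $j$ has tight posteriors $\nu'$, with $\mathbb E\phi(\nu')=\phi(\nu)$ and $g_j(\nu')=0$.**

Consider a protocol with first mover $j$. With probability $\eta$, it runs the given experiment and then arbitrary complete protocols. Otherwise it sends an uninformative message and follows a protocol that witnesses $j$'s flexibility.

For small $\eta>0$, the expected continuation value of $H_j$ exceeds $w_j(\nu)$. Together with (3), tightness and Lemma 1, this gives
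$$\phi(\nu)=|H|=(1-\eta)\phi(\nu)+\eta\,\mathbb E|H(\nu')|\le(1-\eta)\phi(\nu)+\eta\,\mathbb E\phi(\nu')\le\phi(\nu).$$
The continuation protocols were arbitrary, so each $\nu'$ is tight, and $\mathbb E\phi(\nu')=\phi(\nu)$. Applying this to full revelation gives $g_j(\nu)=0$. Then $g_j(\nu')=0$ by (2).

**Step 2: If all entries of that experiment are positive, every posterior $\nu'$ lies in $\mathcal M$.**

Let $\nu'$ follow message $m$. At $\nu'$, designer $j$ can send a message with probability $\min_y\pi(m\mid y)/\pi(m\mid x_j)$. This message has positive probability and returns the belief to $\nu$.

Fix $k\in J$. Follow that message with a protocol witnessing $k$'s flexibility at $\nu$, and complete the other branch arbitrarily. If $k\ne j$, then $H_k>w_k(\nu')$ by Lemma 3(b). If $k=j$, then $H_j>0=w_j(\nu')$ by Step 1. So $k$ is flexible at $\nu'$.

**Step 3: $\mu$ is rigid.**

Let each $j\in J$ in turn report $x_j$ with probability $1-\varepsilon$, and a uniform draw from $X_j$ otherwise. By Steps 1 and 2, the resulting posterior $\nu_\varepsilon$ is tight and $\mathbb E\phi(\nu_\varepsilon)=\phi(\mu)$. Complete this protocol. Designers outside $J$ are not flexible at $\mu$, so
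$$\sum_{k\notin J}w_k(\mu)=\sum_{k\notin J}H_k\ge\mathbb E\sum_{k\notin J}H_k(\nu_\varepsilon)\ge\phi(\mu)-\mathbb E\phi_J(\nu_\varepsilon).$$
The last step uses tightness and Lemma 1 with $S=J$. By continuity, $\mathbb E\phi_J(\nu_\varepsilon)\to\mathbb E\phi_J(\mu^J)=0$ as $\varepsilon\to0$. Hence $|w(\mu)|\ge\phi(\mu)$. $\square$

## Appendix B: Necessary conditions

In equilibrium the DM's continuation surplus is nonnegative, since she can stop. So she stops almost surely, and all continuation payoffs are finite.

**Lemma 5.** *In every equilibrium, at the start of any round with belief $\mu$, designer $i$'s continuation payoff is at least $w_i(\mu)$.*

*Proof.* Fix $\varepsilon\in(0,1)$ and $d\in(0,\bar d]$. Let $i$ deviate to episodes of duration $d$ forever. At a belief $\nu$ with $(1-\varepsilon)g_i(\nu)\ge d$, its episode reveals $x_i$ with probability
$$\lambda=\frac{d}{(1-\varepsilon)g_i(\nu)}$$
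and is otherwise uninformative. At other beliefs it is uninformative.

When the first kind of episode is posted, taking it and then stopping yields surplus $\lambda g_i(\nu)-d>0$. So the DM stops only where $(1-\varepsilon)w_i\le(1-\varepsilon)g_i<d$. By no stalling, she stops almost surely.

The attention collected by $i$, plus $(1-\varepsilon)w_i$ at the current belief, is a submartingale. For a rival's episode this is Lemma 3(b). An episode of $i$ adds $d$ to the first term. It either leaves the second term unchanged or lowers its expectation by at most $(1-\varepsilon)\lambda w_i(\nu)\le d$.

The deviation therefore earns at least $(1-\varepsilon)w_i(\mu)-d$. Let $\varepsilon,d\to0$. $\square$

**Lemma 6.** *For every equilibrium there are $H\in\mathcal H$ and $K\ge0$ with $H\le V+K$ and $|K|\le\mathbb E\phi(\mu_\tau)$.*

*Proof.* Cut the equilibrium path after $t$ rounds and complete the resulting protocol. At nodes up to the cut, let $V(h)$ be the equilibrium continuation payoffs. Let $K(h)$ be the conditional expectation of $H$ at the node where the cut path ends.

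We have $V(h)\ge\mathbb E[V(h')\mid h]$, and $V(h)\ge w(\mu_h)$ by Lemma 5. Backward induction gives $H(h)\le V(h)+K(h)$. By Lemma 1, $|K(\text{root})|\le\mathbb E\phi(\mu_{t\wedge\tau})$. Let $t\to\infty$ along a subsequence on which both vectors converge. $\square$

## Appendix C: Construction of equilibria

### C.1 Safe plans

A *plan* is a possibly infinite protocol that almost surely ends, and ends only at beliefs with $\phi=0$. It also specifies a price $p_h\ge0$, paid to the mover at each non-terminal node. Let $V(h)$ be the vector of expected payments from $h$ on. The *value* of the plan is $V(\text{root})$.

- A plan is a *draft* if it is finite and, at every node, $V(h)\ge w(\mu_h)$ and $|V(h)|\le\phi(\mu_h)$.
- A plan is *safe* if all prices are positive and, at every node, $|V(h)|\le\phi(\mu_h)$ and
$$\text{for each }i,\qquad V_i(h)>w_i(\mu_h)\quad\text{or}\quad V_i(h)\ge g_i(\mu_h).\tag{4}$$

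We use three observations.

**(O1)** Every complete protocol is a draft with $V(h)=H(h)$. Pay mover $i$ the price $H_i(h)-\mathbb E[H_i(h')\mid h]$, and use (3) and Lemma 1.

**(O2)** Let $V$ be the value of a draft from $\mu$, and let $V'\ge V$ with $|V'|\le\phi(\mu)$. Then $V'$ is also the value of a draft. The same holds for safe plans. Indeed, one can begin with uninformative nodes that pay the positive differences $V_i'-V_i$.

**(O3)** At a rigid belief every draft has value $w$. There is also a safe plan with this value, the *sale plan*: while $\phi>0$, some designer with $g_i>0$ reveals at price $g_i$. By Lemma 4, it has $V=w=g$ at every node.

**Lemma 7.** *The value of every draft is a limit of values of safe plans. If the initial belief is not rigid, these plans can be chosen with the same first mover as the draft.*

*Proof.* By Lemma 2, (O1) and (O2), each non-rigid $\nu$ has a *reserve draft* whose value $R(\nu)$ satisfies
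$$R(\nu)\ge w(\nu)+\sigma(\nu)\mathbf 1,\qquad|R(\nu)|\le\phi(\nu)-\sigma(\nu),$$
for some $\sigma(\nu)\in(0,B]$.

We follow the given draft while carrying a parameter $\eta$, initially $\eta_0\in(0,\frac12)$. At the first rigid belief we switch to the sale plan. Consider a non-rigid node $h$, with mover $i$ and price $p$, and write $\sigma=\sigma(\mu_h)$. We modify it as follows.

- With probability $1-\eta$, the mover runs its experiment and the current draft continues.
- With probability $\eta$, it sends an uninformative message and the reserve draft at $\mu_h$ begins.
- The price is $(1-\eta)p+\eta\sigma/4>0$.
- The parameter at the next node is $\eta\sigma/(16B)\le\eta/16$.

Reserve drafts are modified by the same rule. The parameters are summable, so there are almost surely finitely many restarts. Drafts are finite and their leaves are rigid, so the new plan ends almost surely.

Let $\hat V(h)$ be the value at $h$ of the draft or sale plan currently followed. At a non-rigid node, the new payment plus the expectation of the next $\hat V$ equals
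$$(1-\eta)\hat V(h)+\eta R(\mu_h)+\frac{\eta\sigma}{4}e_i.\tag{5}$$
This differs from $\hat V(h)$ by at most $3B\eta$. At rigid nodes there is no discrepancy, by (O3).

Sum the discrepancies at all later nodes. The true value $V(h)$ then differs from (5) by at most
$$3B\cdot\frac{\eta\sigma}{16B}\cdot\frac{16}{15}=\frac{\eta\sigma}5.$$
Thus, for every $k$,
$$V_k(h)\ge w_k(\mu_h)+\tfrac45\eta\sigma,\qquad|V(h)|\le\phi(\mu_h)-\big(1-\tfrac14-\tfrac15\big)\eta\sigma.$$
The new plan is safe, and its value is within $4B\eta_0$ of the draft's. $\square$

At every belief we therefore have two kinds of safe plan:

- By (O2), there is one with $|V|=\phi$.
- For each $j$ and $\varepsilon>0$, there is one with $V_j<w_j+\varepsilon$. Indeed, a complete protocol in which $j$ reveals first has $H_j=w_j$, because $H_j\le r_j=0$ afterwards.

### C.2 Punishments

Fix a designer $j$, a belief $\mu$ and $\varepsilon>0$. There is a protocol $\Gamma$ from $\mu$ in which $j$ never moves and $G(h):=\mathbb E[g_j(\mu_{\rm leaf})\mid h]$ satisfies:

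- **(P1)** $G(\text{root})<w_j(\mu)+\varepsilon$.
- **(P2)** $G(h)<g_j(\mu_h)$ at every non-terminal node.
- **(P3)** $\mathbb Eg_j(\nu^{\{k\}})\ge g_j(\nu)$ at every leaf belief $\nu$, for all $k\ne j$.

To obtain it, start from any protocol without $j$ that satisfies (P1). Cut each branch at the first node where $G\ge g_j$. Then, as long as some leaf violates (P3) for some $k$, let $k$ reveal there. This happens at most $n-1$ times along a branch. Both operations weakly lower $G$, and (P2) holds at each newly non-terminal node.

Complete $\Gamma$ by letting $j$ reveal at each leaf, followed by the others. Let $H$ and $p_h$ be the hold-up values and (O1) prices of the completed protocol. For $h\in\Gamma$ define the *target*
$$Z_j(h)=G(h),\qquad Z_k(h)=H_k(h)\quad(k\ne j).$$
By (3), $H_j(h)=\mathbb E[w_j(\mu_{\rm leaf})\mid h]\le G(h)$, so $Z\ge H$. Lemma 1 with $S=N\setminus\{j\}$ gives
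$$\phi(\mu_h)-|Z(h)|\ \ge\ g_j(\mu_h)-G(h)\ \ge\ 0.\tag{6}$$
At a non-terminal node with mover $i$, we have $Z(h)=p_he_i+\mathbb E[Z(h')\mid h]$.

The next lemma allows a punishment to end even if $j$ never cooperates.

**Lemma 8.** *Let $h$ be a leaf of $\Gamma$, with belief $\nu$ and target $Z$. If $\nu$ is rigid, the sale plan has value $Z$. Otherwise there are safe plans with values arbitrarily close to $Z$, first mover $j$, and $V_j\ge g_j(\nu)$.*

*Proof.* The rigid case follows from $Z\ge w(\nu)$ and $|Z|\le\phi(\nu)$. Suppose $\nu$ is not rigid.

*Case 1: some complete protocol from $\nu$ has $\sum_{k\ne j}H_k<\phi_{-j}(\nu)$.*

By (O1) and (O2), giving the remaining surplus to $j$ yields a draft with value $V^\circ$ and $V_j^\circ>g_j(\nu)$. Form a new draft in which $j$ moves first, at price $(1-\eta)g_j(\nu)$. With probability $1-\eta$ it reveals, and the completion of $\Gamma$ follows. Otherwise it sends an uninformative message, and the draft with value $V^\circ$ follows.

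The value is $(1-\eta)Z+\eta V^\circ$, whose $j$-th coordinate exceeds $g_j(\nu)$. Take $\eta$ small and apply Lemma 7.

*Case 2: every complete protocol from $\nu$ has $\sum_{k\ne j}H_k=\phi_{-j}(\nu)$.*

Every realization of $\nu^{\{j\}}$ is then rigid. Otherwise, letting $j$ reveal and applying Lemma 2 would put us in Case 1. For $k\ne j$ it follows that
$$Z_k=\mathbb Eg_k(\nu^{\{j\}})=\phi_{-j}(\nu)-\phi_{-jk}(\nu)\ \ge\ g_k(\nu).$$
The inequality is (P3), because
$$g_j(\nu)+\mathbb Eg_k(\nu^{\{j\}})=g_k(\nu)+\mathbb Eg_j(\nu^{\{k\}}).$$
If $g_j(\nu)>0$, let $j$ reveal at price $g_j(\nu)$ and continue with sale plans. This plan is safe and has value $Z$.

It remains to exclude $g_j(\nu)=0$. In that case $Z_j=w_j(\nu)=0$ and $|Z|=\phi(\nu)$. Since $\nu$ is not rigid, $Z_k>w_k(\nu)\ge0$ for some $k\ne j$.

Let $k$ move first. With a small probability $\eta$ it reveals, and the protocol is completed arbitrarily. Otherwise it sends an uninformative message, and the completion of $\Gamma$ follows. For small $\eta$, the root value of $H_k$ is its expected continuation value. By (3) and Lemma 1,
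$$\sum_{l\ne j}H_l\le(1-\eta)\phi_{-j}(\nu)+\eta\,\phi_{-jk}(\nu)=\phi_{-j}(\nu)-\eta Z_k.$$
This contradicts the hypothesis of Case 2. $\square$

### C.3 From safe plans to equilibria

**Proposition 1.** *The value of every safe plan from $\mu_0$ is the attention vector of an efficient equilibrium.*

*Proof.* We describe the strategies by states. A state has a belief $\mu$, a promise $V$ satisfying (4), and a surplus $s=\phi(\mu)-|V|\ge0$. A non-terminal state also has a mover $i$, an episode of some duration $d$, and a successor for each message. The successors' promises $V'$ satisfy $V=de_i+\mathbb EV'$.

Since $U+\phi$ is linear, any episode of duration $d$ followed by promises $V'$ gives the DM surplus
$$\phi(\mu)-d-\mathbb E|V'|.\tag{7}$$

**Step 1: States.**

An *ordinary state* is a node $h$ of a safe plan, with promise $V(h)$. Its episode has duration $\lambda p_h\le\bar d$. With probability $\lambda$ it runs the node's experiment and moves to the child. Otherwise it sends an uninformative *idle* message, and the state is unchanged. We choose $\lambda\in(0,1)$ separately for each state in Step 3. It does not affect promises.

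We also define states $(j,\Gamma,h,\delta)$, for $\Gamma$ as in Section C.2, $h\in\Gamma$ and small $\delta>0$. If $h$ is a leaf, this is the ordinary state at the root of a plan from Lemma 8, with value within $\delta$ of $Z(h)$.

If $h$ is non-terminal, we call the state a *$j$-stage*. Put
$$\kappa=\min\Big\{\frac13,\frac{\bar d}{2B}\Big\},\qquad\gamma=\frac{g_j(\mu_h)-G(h)}{n}>0.$$
The mover at $h$ posts an episode of duration $\kappa p_h+\delta^2$ with three kinds of outcome:

- With probability $\kappa$, it runs the experiment at $h$. A safe plan with value within $\delta^2$ of $Z(h')$ follows.
- With probability $\delta$, it sends an uninformative *bonus* message. A safe plan with value within $\delta^2$ of $Z(h)+\gamma\mathbf 1$ follows.
- Otherwise it sends the idle message, and the state is unchanged.

These plans exist by $Z\ge H$, (6), (O2) and Lemma 7. Solving for the promise gives
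$$V=Z(h)+\frac{\delta\gamma}{\kappa+\delta}\mathbf 1+O(\delta^2).$$
We use only $\delta$ so small that the episode is feasible, $|V|<\phi(\mu_h)$, $V_k>w_k(\mu_h)$ for all $k$, and
$$G(h)+\delta^2<V_j<g_j(\mu_h).\tag{8}$$
From every state, the prescribed transitions end almost surely at a belief with $\phi=0$ and deliver the promise.

**Step 2: Prescribed play.**

Play starts at the root of the given plan. In round $t$, the mover posts its episode. Every other designer posts a *blank*: an uninformative episode of duration $\min\{\beta,1/t\}$. The number $\beta\in(0,\bar d]$ depends on the state. The DM takes the mover's episode. At a terminal state all designers post blanks and she stops.

Unless specified below, the mover's prescribed episode keeps its successors, and any other episode leads to an ordinary state with zero surplus at the posterior. If two or more designers deviate in a round, the DM picks the best option according to (7), with stopping worth zero.

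**Step 3: The DM's fallback when only $j$ deviates.**

The *fallback* is her best option among stopping and the episodes of $j$'s rivals. Let $b\ge0$ be its surplus. We arrange, independently of $j$'s offer, that
$$b\ge g_j(\mu)-V_j,\quad\text{and the fallback gives $j$ an expected promise of at most }V_j.\tag{9}$$
Stopping gives $j$ zero.

*Case A: $V_j\ge g_j(\mu)$.* Change nothing. Blanks give the DM negative surplus. The fallback is the mover's episode if the mover is a rival of $j$, and stopping otherwise. Condition (9) holds. This case includes all terminal states.

*Case B: $V_j<g_j(\mu)$, and the state is not a $j$-stage.* By (4), $V_j>w_j(\mu)$. By (P1) and (6), there is a state $\omega_j=(j,\Gamma,\text{root},\delta)$ at $\mu$ that promises $j$ less than $V_j$ and has surplus above $g_j(\mu)-V_j$.

Let every rival's blank lead to $\omega_j$. If the current state is ordinary and the mover is a rival, let its idle message lead to $\omega_j$ as well. Choose $\beta$, and in an ordinary state also $\lambda$, small enough that each of these episodes gives $j$ less than $V_j$ and gives the DM more than $g_j(\mu)-V_j$. One choice works for all of the finitely many $j$.

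In an ordinary state, this covers every rival's episode. In a $k$-stage with $k\ne j$, designer $k$ posts a blank, so at least one such episode is available. The mover's episode, if it is a rival's, gives $j$ exactly $V_j$. In both situations (9) holds.

*Case C: the state is the $j$-stage $(j,\Gamma,h,\delta)$.* The mover is a rival of $j$. Let its idle and bonus messages lead to $(j,\Gamma,h,\delta')$, and its other messages to $(j,\Gamma,h',\delta')$.

As $\delta'\to0$, designer $j$'s expected promise tends to $G(h)<V_j$. By (7), (6) and (8), the DM's surplus tends to
$$\phi(\mu)-|Z(h)|-\delta^2\ \ge\ g_j(\mu)-G(h)-\delta^2\ >\ g_j(\mu)-V_j\ >\ 0.$$
For small $\delta'$, the mover's episode is the fallback and (9) holds.

**Step 4: The response to $j$'s offer.**

Let the deviating episode have duration $d$ and posterior $\nu$. Put $y=\mathbb EU(\nu)-U(\mu)-d$.

If $y\le b$, taking it leads to zero-surplus states. It is then worth $y$ to the DM, and she chooses the fallback.

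If $y>b$, taking it leads to the roots of safe plans with $V_j'\le g_j(\nu)+y-b$. These exist by Section C.1. The episode is then worth at least $y$ to the DM, and she takes it. By (2) and (9), designer $j$ receives at most
$$d+\mathbb Eg_j(\nu)+y-b=g_j(\mu)-b\le V_j.$$

**Step 5: Subgame perfection.**

Under any strategy of designer $j$, its accumulated attention plus its current promise is a nonnegative supermartingale, by Steps 3 and 4. So no deviation, finite or infinite, earns more than the promise.

After any profile of offers, the DM's prescribed choice is the best according to (7), with stopping worth zero. When the designers comply, this best value is $s$. So under any strategy of hers, $U$ plus the current surplus minus the time spent is a supermartingale while she continues. Since $U$ and $s$ are bounded and $s\ge0$, no rule that stops almost surely does better than the prescribed one. Other rules yield $-\infty$.

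**Step 6: No stalling.**

Let $j$ use durations of at least $d_0>0$. Its expected attention is finite by Step 5, so it is visited finitely often almost surely.

In a round $t>1/d_0$, it cannot post its prescribed blank. If it is the mover and complies, it is visited. Hence, on the event that play never ends, the DM takes the fallback against $j$ in every round from some round on. It suffices to show that repeated fallbacks end almost surely, from any state and any round.

From a $j$-stage, each fallback moves down the finite tree $\Gamma$ with probability $\kappa$. So a leaf state is reached. If it is not rigid, then $j$ is the mover and $V_j\ge g_j$ by Lemma 8, so the fallback is to stop. If it is rigid, the sale plan is in force and Case A applies at all of its nodes. Fallbacks follow that plan until $j$ is the mover or the plan ends, and then stop.

From any other state, fallbacks follow the prescribed transitions until they stop or are diverted to some $\omega_j$. The prescribed transitions end almost surely, and after a diversion the previous paragraph applies. $\square$

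## Appendix D: Proofs of the theorems

### D.1 Proof of Theorems 1 and 2

By (O1), (O2), Lemma 7 and Proposition 1, a vector $V$ is a limit of efficient equilibrium vectors whenever $|V|\le\phi(\mu_0)$ and $V$ dominates the hold-up vector of a complete protocol. Such vectors exist by Lemma 1. This proves Theorem 1.

Now take $V\in\mathcal F$, with $V\ge H=\lim_mH^m$ for hold-up vectors $H^m$ of complete protocols. Let $\alpha_m$ be the largest $\alpha\in[0,1]$ with $|H^m+\alpha(V-H)|\le\phi(\mu_0)$. Then $H^m+\alpha_m(V-H)\to V$. So every point of $\mathcal F$ is a limit of efficient equilibrium vectors.

Conversely, take any equilibrium and set $V^*=V+K$, with $K$ from Lemma 6. By (1), $\phi(\mu_0)-|V^*|\ge s\ge0$, so $V^*\in\mathcal F$. This proves part 2. If the equilibrium is efficient, then $K=0$ and $V\in\mathcal F$. This completes part 1.

For part 3, Lemma 5 gives $V_i\ge w_i(\mu_0)$. The complete protocol in which $i$ reveals first has $H_i=w_i(\mu_0)$, so the bound is approached by part 1. $\square$

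### D.2 Proof of Theorem 3

The formula follows from parts 1 and 2 of Theorem 2.

If $\mu_0$ is rigid, Lemma 5 gives $V\ge w(\mu_0)$, so $|V|\ge\phi(\mu_0)$. Then (1) and $s\ge0$ force $V=w(\mu_0)$, $s=0$ and efficiency. Lemma 4 gives $w(\mu_0)=g(\mu_0)$.

Otherwise, Lemma 2 and Theorem 2 give an efficient equilibrium with $s>0$. Proposition 1, applied to a safe plan with $|V|=\phi(\mu_0)$, gives one with $s=0$. $\square$

### D.3 Proof of Theorem 4

Along any protocol the signs remain independent. Let $a_i=|\mathbb E_\mu x_i|$. Then
$$U=\prod_ia_i,\qquad g_i=(1-a_i)\prod_{k\ne i}a_k.$$
An experiment of $k$ weakly raises the expectation of $a_k$ and leaves the other coordinates fixed. Hence $w_i=g_i$. By Theorem 3, it suffices to show that the infimum of $|H|$ over complete protocols is $c_n:=(1-1/n)^{n-1}$.

**Step 1: Upper bound.** Use $M$ passes. In pass $m$, each designer in turn splits the mean of its sign to $\pm m/M$. During that pass,
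$$w_i\le\Big(1-\frac{m-1}M\Big)\Big(\frac mM\Big)^{n-1}\le\max_{a\in[0,1]}(1-a)a^{n-1}+\frac1M=\frac{c_n}n+\frac1M.$$
So $|H|\le c_n+n/M$.

**Step 2: Lower bound.** The sum $W=|w|$ is the probability of exactly one failure among independent trials with success probabilities $a_i$. Define
$$o_k=\frac{1-a_k}{a_k}\in[0,\infty],\qquad\rho_i=\sum_{k\ne i}o_k.$$
Let $P_i$ and $Q_i$ be the probabilities of no failure and of exactly one failure among the trials other than $i$. Then
$$W=a_iQ_i+(1-a_i)P_i.$$
Here $Q_i=\rho_iP_i$ if $\rho_i<\infty$, and $P_i=0$ otherwise.

In a complete protocol, every $\rho_i$ starts at $\infty$ and ends at $0$. Stop at the first node where $\min_i\rho_i\le1$, and let $j$ be the designer who has just moved. This move did not change $\rho_j$, so $\rho_j>1$ and $W$ is nondecreasing in $a_j$. It lowered some other $\rho_i$, so it raised $a_j$.

Lower $a_j$ back until $\min_i\rho_i=1$. This does not raise $W$. At the resulting point, choose $i$ with $\rho_i=1$. The inequality of arithmetic and geometric means gives
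$$W=P_i=\prod_{k\ne i}\frac1{1+o_k}\ \ge\ \Big(1+\frac1{n-1}\Big)^{-(n-1)}=c_n.$$
Thus $W\ge c_n$ at the stopping node. Each $H_i$ is at least the expectation of $w_i$ at that node, so $|H|\ge c_n$. $\square$
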